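# Sharp regularity thresholds in multichannel smooth scattering theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski and Yafaev proved asymptotic completeness and absence of singular continuous spectrum for a sum of self-adjoint operators whose pairwise products are smooth on both sides with Hölder exponent γ > 1/2. We show that for γ > 1/2 smoothness on one side suffices, and that two-sided smoothness suffices at the critical exponent γ = 1/2. For γ < 1/2 we show that the singular spectrum has dimension at most 1 − 2γ. Their auxiliary hypotheses on the weight are removed, and our exponents are sharp. As an application, we exclude singular continuous spectrum for self-adjoint Hankel operators under logarithmic regularity of any order greater than 1. The previous orders were greater than 2 for symbols and greater than 3 for matrix entries. We also allow infinitely many jumps.

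## 1. Introduction

### 1.1. Setting and previous results

All Hilbert spaces are separable. Let
$$A=A_\infty+A_1+\dots+A_N$$
be a sum of bounded self-adjoint operators in $\mathcal H$, and put $R(z)=(A-z)^{-1}$. Let $E^{\rm ac}$ be the absolutely continuous (a.c.) part of the spectral measure of $A$, and let $E_j$ be the spectral measure of $A_j$.

Let $\Delta\not\ni0$ be a bounded open interval on which each of $A_1,\dots,A_N$ is purely a.c. of constant multiplicity, possibly zero or infinite. Fix maps $F_j:\mathcal H\to L^2(\Delta;\mathfrak h_j)$ that are unitary on $\operatorname{Ran}E_j(\Delta)$, vanish on its orthogonal complement, and carry $A_j$ to multiplication by the variable. A bounded operator $X$ is *strongly $A_j$-smooth with exponent $\gamma$* if $F_jX^*$ maps boundedly into $C^\gamma$ on each compact subinterval of $\Delta$.

Pushnitski and Yafaev [PY1, Theorems 3.3 and 3.4] assume that a single operator $X$ satisfies the following conditions.

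1. $\operatorname{Ker}X=\operatorname{Ker}X^*=\{0\}$.
2. $X$ is strongly $A_j$-smooth for all $j$, with exponent $\gamma>1/2$.
3. $A_\infty=X^*K_\infty X$ with $K_\infty$ compact.
4. $A_jA_k=X^*K_{jk}X$ with $K_{jk}$ compact, for $j\ne k$.
5. All the operators $XA_jX^{-1}$ are bounded.

They prove that the channel wave operators exist and are asymptotically complete. They also prove that the singular spectrum of $A$ in $\Delta$ is a discrete set of eigenvalues of finite multiplicity, away from which $XR(z)X^*$ is Hölder continuous up to $\Delta$. In [PY2, §2] they record that $\gamma>0$ suffices for the wave operators. To my knowledge these are the best previous results on the smooth multichannel problem. The trace class counterpart [Is, HK] gives no information on the singular spectrum.

More is known for one channel. The classical theory allows two factors with different positive Hölder exponents [Ku; Ya, §§4.6–4.7]. For rank one or non-negative trace class perturbations of a multiplication operator, exponents below $1/2$ were studied by Pavlov–Petras [PP] and Naboko [Na]. For such perturbations, finiteness of the singular spectrum at the exponent $1/2$ is due to Naboko–Yakovlev and Dyn'kin–Naboko–Yakovlev [NY, DNY].

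### 1.2. The main theorem

We first extend the smoothness scale to negative exponents. An *$r$-atom* is a function $h\in L^2(\Delta;\mathfrak h)$ that vanishes outside an interval of length $r$ and has $\int h=0$. For $-1/2\le\gamma<1$, a bounded operator $X$ defined on $L^2(\Delta;\mathfrak h)$ is *$\gamma$-regular* if
$$\|Xh\|\le Cr^{\gamma+1/2}\|h\|\qquad\text{for all $r>0$ and all $r$-atoms }h .$$
A bounded operator $X$ defined on $\mathcal H$ is *$\gamma$-regular for $A_j$* if $XF_j^*$ is $\gamma$-regular on each compact subinterval of $\Delta$. For $\gamma>0$ this is exactly strong smoothness (Lemma 4). For $\gamma=-1/2$ it imposes no condition.

**Hypothesis $H(\beta,\gamma)$.** For every $j\in\{1,\dots,N\}$, each operator $T\in\{A_\infty\}\cup\{A_kA_j:k\ne j\}$ is compact and has a factorization $T=Y^*X$. Here $X$ is $\gamma$-regular for $A_j$, and $Y$ is $\beta$-regular for each of $A_1,\dots,A_N$. The factors and their target space may depend on $j$ and $T$.

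Call a bounded operator $Z$ an *admissible weight* if it is $\alpha$-regular for all $A_j$ with some $\alpha>0$. Call $\lambda\in\Delta$ *good* if it has a neighbourhood $\delta$ with two properties:

- $A$ is purely a.c. on $\delta$;
- for every admissible $Z$, the function $ZR(z)Z^*$ extends to a locally norm-Hölder function on $\{\operatorname{Re}z\in\delta,\ \operatorname{Im}z\ge0\}$.

The same extension then exists in the lower half-plane, by taking adjoints. Let $\mathcal N$ be the set of points of $\Delta$ that are not good. It is closed in $\Delta$ and contains the singular spectrum of $A$ in $\Delta$.

**Theorem 1.** *Assume $H(\beta,\gamma)$, where*
$$-\tfrac12\le\beta\le\gamma<1,\qquad \beta+\gamma>0. \tag{1}$$

*(a) The wave operators $W_\pm^{(j)}=\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}e^{-itA_j}E_j(\Delta)$ exist. Their ranges are mutually orthogonal, and*
$$\bigoplus_{j=1}^N\operatorname{Ran}W^{(j)}_\pm=\operatorname{Ran}E^{\rm ac}(\Delta).$$

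*(b) The eigenvalues of $A$ in $\Delta$ have finite multiplicity. If $\gamma>1/2$, then $\mathcal N=\sigma_p(A)\cap\Delta$.*

*(c) If $\gamma\ge1/2$, then $\mathcal N$ has no accumulation point in $\Delta$. In particular, $A$ has no singular continuous spectrum in $\Delta$.*

*(d) If $\gamma<1/2$, then $\mathcal N$ is a countable union of sets, each of which can be covered by $O(\varepsilon^{2\gamma-1})$ intervals of length $\varepsilon$ as $\varepsilon\to0$. In particular, its Hausdorff and packing dimensions are at most $1-2\gamma$.*

The two extreme choices of $\beta$ show what is new.

- **$\beta=-1/2$.** For $\gamma>1/2$ it is enough that $A_\infty$ and $A_kA_j$ $(k\ne j)$ be compact and strongly $A_j$-smooth, for each $j$. No common weight and no two-sided factorization is needed.
- **$\beta=\gamma$.** Conditions 1 and 5 are unnecessary, and compactness is required only of $A_\infty$ and the products themselves. The critical exponent $1/2$ is included, and (d) covers every smaller positive exponent.

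Either case contains [PY1, Theorems 3.3 and 3.4]. As in those statements, we do not specify the Hölder exponent of the weighted resolvent.

**Theorem 2 (sharpness).**

*(a) If $0\le\gamma\le1/2$, the wave operators can fail to exist under $H(-\gamma,\gamma)$.*

*(b) If $0<\gamma<1/2$ and $0<d<1-2\gamma$, then under $H(\gamma,\gamma)$ the singular continuous spectrum in $\Delta$ can have Hausdorff dimension $d$.*

*(c) Under $H(\frac12,\frac12)$, the set $\mathcal N$ can contain a point that is not an eigenvalue.*

### 1.3. Hankel operators

Let $\omega$ be a bounded function on the unit circle $\mathbb T$ with one-sided limits at every point, and suppose $\omega(\bar z)=\overline{\omega(z)}$. Put
$$c(a)=\frac{\omega(ae^{i0})-\omega(ae^{-i0})}{2i},\qquad\text{so that}\quad c(\bar a)=\overline{c(a)}.$$
There may be infinitely many jumps, but only finitely many exceed any given size.

The *bands* are the two intervals with endpoints $0$ and $c(\pm1)$, together with the intervals $[-|c(a)|,|c(a)|]$ for jump points with $\operatorname{Im}a>0$. Let $\Theta$ consist of $0$ and all band endpoints. It is closed and at most countable.

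**Theorem 3.** *Suppose that at each jump point $a$ there is $\alpha(a)>1$ with*
$$\omega(ae^{\pm it})-\omega(ae^{\pm i0})=O(|\log t|^{-\alpha(a)}),\qquad t\downarrow0 .$$
*Let $h_n$ be real numbers with*
$$h_n=\widehat\omega(n)+O\big(n^{-1}(\log n)^{-\alpha_0}\big),\qquad\alpha_0>1.$$
*Then $\Gamma=(h_{n+m})_{n,m\ge0}$ has no singular continuous spectrum. Its a.c. part is unitarily equivalent to the direct sum, over the bands, of multiplication by the variable in $L^2$ of the band. Its eigenvalues outside $\Theta$ have finite multiplicity and can accumulate only at $\Theta$.*

In [PY2, §§1.2 and 1.4] these conclusions are obtained for finitely many jumps, assuming $\alpha(a)>2$ in the symbol formulation and $\alpha_0>3$ in the matrix formulation. For the a.c. part alone, that paper assumes $\alpha(a)>1$ and $\alpha_0>2$ respectively. Commutator methods for Hankel-type operators [Ho, MLZ] use conditions on derivatives of the kernel. Theorem 3 restricts only the size of the remainder.

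### 1.4. Method

In place of the Faddeev-type equations of [PY1], we show that $A$ is locally unitarily equivalent to a one-channel operator. We then analyse that operator by testing on atoms.

Several ingredients adapt known ideas. Lemma 4 is Campanato's characterization of Hölder functions. Lemma 7 is a version of Heinz interpolation, and Lemma 8 is a version of Agmon's bootstrap [Ag]. The use of a weak-type estimate for Cauchy transforms to bound the singular set follows the work on the Friedrichs model in [Na, DNY].

## 2. A two-space theorem

Let $M$ denote multiplication by the variable in $L^2(\Delta;\mathfrak h)$. We write $\lesssim$ for inequality up to a constant. A $\gamma$-regular operator is also regular with every smaller exponent.

**Lemma 4.** *Let $0<\gamma<1$ and $f\in L^2(\Delta;\mathfrak h)$. If $|\langle f,h\rangle|\le c\,r^{\gamma+1/2}\|h\|$ for all $r$-atoms $h$, then $\|f\|_{C^\gamma}\lesssim c+\|f\|$. Consequently, $X$ is $\gamma$-regular if and only if $X^*$ maps boundedly into $C^\gamma(\Delta;\mathfrak h)$.*

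*Proof.* Let $f_I$ be the mean of $f$ over an interval $I$. Testing with $h=(f-f_I)\chi_I$ gives $\|f-f_I\|_{L^2(I)}\le c|I|^{\gamma+1/2}$. Hence $|f_{I'}-f_I|\le\sqrt2\,c|I|^\gamma$ when $I'$ is a half of $I$. Repeated halving gives $|f(\mu)-f_I|\lesssim c|I|^\gamma$ at every Lebesgue point $\mu\in I$, which proves the estimate. Conversely, for a Hölder function $f$, subtract its value at a point of the interval supporting $h$. ∎

If $X$ is $\gamma$-regular, so is $BX\varphi(M)$ for any bounded $B$ and Lipschitz $\varphi$. For $\gamma>0$ this follows from Lemma 4. For $\gamma\le0$ it follows because $\varphi(M)h$ differs from a bounded multiple of the $r$-atom $h$ by $O(r)\|h\|$.

An operator in $L^2(\Delta;\mathfrak h)$ has *type $(\beta,\gamma)$* if it equals $Y^*X$ with $X$ $\gamma$-regular and $Y$ $\beta$-regular. Such operators are $\gamma$-regular. They form a linear space, as one sees by taking direct sums of the target spaces. If $T_1,T_2$ have this type, then so do $T_1BT_2$ and $\varphi(M)T_1\psi(M)$, for bounded $B$ and Lipschitz $\varphi,\psi$.

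**Theorem 5.** *Assume (1), and let $\Delta$ be any bounded open interval. Let $A$ be self-adjoint in $\mathcal H$, possibly unbounded. Let $J:L^2(\Delta;\mathfrak h)\to\mathcal H$ be bounded, with range in the domain of $A$. Put $V=AJ-JM$ and $L=J^*J-1$, and suppose that:*

- *(J1) $V$ and $L$ are compact;*
- *(J2) $V$ is $\gamma$-regular, and $J^*V$ and $L$ have type $(\beta,\gamma)$;*
- *(J3) for no $\lambda\in\Delta$ are there unit vectors $\psi_n\rightharpoonup0$ with $(A-\lambda)\psi_n\to0$ and $J^*\psi_n\to0$.*

*Then $W_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}Je^{-itM}$ exist and are isometries onto $\operatorname{Ran}E^{\rm ac}(\Delta)$. Statements (b)–(d) of Theorem 1 hold, where $Z$ is now called admissible if $ZJ$ is $\alpha$-regular for some $\alpha>0$.*

### Theorem 5 implies Theorem 1

By exhaustion, we may replace $\Delta$ by a relatively compact subinterval. Then all regularity bounds are uniform and $1/\mu$ is Lipschitz on $\Delta$.

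Put $\mathfrak h=\bigoplus_j\mathfrak h_j$ and $Jf=\sum_jF_j^*f_j$. Since $F_j^*=A_jF_j^*M^{-1}$, the $j$th column of $V$ is
$$A_\infty F_j^*+\sum_{k\ne j}A_kA_jF_j^*M^{-1}.$$
The diagonal entries of $L$ vanish, and its other entries are $M^{-1}F_kA_kA_jF_j^*M^{-1}$. The components of an atom are atoms, so $YJ$ is $\beta$-regular for every factor $Y$ in $H(\beta,\gamma)$. This proves (J1) and (J2).

Suppose $\psi_n$ is a sequence as in (J3). Since $A_j(A-A_j)$ is compact,
$$(A_j-\lambda)A_j\psi_n=A_j(A-\lambda)\psi_n-A_j(A-A_j)\psi_n\to0.$$
Thus $E_j(\mathbb R\setminus\Delta)A_j\psi_n\to0$. Also $E_j(\Delta)\psi_n\to0$, because $J^*\psi_n\to0$. Hence $A_j\psi_n\to0$ for all $j$, and so $A\psi_n\to0$. This contradicts $\lambda\ne0$.

Theorem 5 therefore applies. We have $W_\pm^{(j)}=W_\pm F_j$, and weights admissible in Theorem 1 are admissible in Theorem 5. All assertions of Theorem 1 follow. ∎

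## 3. Reduction to one channel

In §§3–4 we assume the hypotheses of Theorem 5 and fix $\lambda_0\in\Delta$. An operator defined on a space $L^2(I;\mathfrak h)\oplus\mathcal H'$ is called $\gamma$-regular if its restriction to the first summand is.

**Lemma 6.** *There are an open interval $I\subset\Delta$ containing $\lambda_0$ and a compact $\gamma$-regular operator $S$ in $L^2(I;\mathfrak h)$ such that $U=J(1+S)$ is an isometry on $L^2(I;\mathfrak h)$. When $U$ is used to identify $\mathcal H$ with $L^2(I;\mathfrak h)\oplus\mathcal H'$, we have*
$$A=B+T,\qquad B=M\oplus D .$$
*Here $D$ is self-adjoint and $\lambda_0\notin\sigma(D)$. The operator $T$ is compact and self-adjoint, and $T=Y^*X$ with $X$ $\gamma$-regular and $Y$ $\beta$-regular.*

*Proof.* Since $L$ is compact, $\|\chi_IL\chi_I\|<1/2$ for a small interval $I\ni\lambda_0$. Restrict $J$ to $L^2(I;\mathfrak h)$. Conditions (J1) and (J2) persist. So does (J3) at $\lambda_0$. Indeed, for the original $J$ and a weakly null sequence with $(A-\lambda_0)\psi_n\to0$,
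$$(M-\lambda_0)J^*\psi_n=J^*(A-\lambda_0)\psi_n-V^*\psi_n\to0,$$
and hence $\chi_{\Delta\setminus I}J^*\psi_n\to0$.

Now put $S=(1+L)^{-1/2}-1$. Then $S=-L/2+LB_1L$ with $B_1$ bounded, so $S$ is compact and has type $(\beta,\gamma)$. The operator $U=J(1+S)$ is an isometry, and
$$\widetilde V:=AU-UM=V(1+S)+J(MS-SM)$$
is compact and $\gamma$-regular. Moreover,
$$v:=U^*\widetilde V=(1+S)J^*V(1+S)+(1+S)(1+L)(MS-SM)$$
has type $(\beta,\gamma)$.

Let $P'$ be the projection onto $\mathcal H'=(\operatorname{Ran}U)^\perp=\operatorname{Ker}J^*$, and put $b=P'\widetilde V$. Since $AU$ is bounded, we have
$$A=\begin{pmatrix}M+v&b^*\\ b&D'\end{pmatrix}$$
with $D'$ self-adjoint. As $b^*$ is compact, a singular Weyl sequence for $D'$ at $\lambda_0$ would violate (J3). Thus $\lambda_0\notin\sigma_{\rm ess}(D')$.

Let $\Pi$ be the finite rank projection onto $\operatorname{Ker}(D'-\lambda_0)$, and set
$$D=D'+\Pi,\qquad T=\begin{pmatrix}v&b^*\\ b&-\Pi\end{pmatrix}.$$
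Then $\lambda_0\notin\sigma(D)$. Extending the blocks by zero, we can write $T=v+P'b+b^*P'-P'\Pi P'$. The projection $P'$ is regular with every exponent, and $b$ is both $\gamma$-regular and $\beta$-regular. So each term has the required factorization, and therefore so does their sum. ∎

**Lemma 7.** *One can write $T=GKG$, where $K$ is compact and self-adjoint, and $G\ge0$ is bounded, injective and $a$-regular for some $a\in(0,\gamma)$.*

*Proof.* For $\varepsilon>0$ put
$$Y_\varepsilon=(Y^*Y+\varepsilon)^{1/2},\qquad T_\varepsilon=Y_\varepsilon^{-1}TY_\varepsilon^{-1},\qquad P_\varepsilon=Y_\varepsilon|T_\varepsilon|Y_\varepsilon.$$
Then $\pm T\le P_\varepsilon$. Since $\|Y_\varepsilon^{-1}Y^*\|\le1$,
$$\langle P_\varepsilon f,f\rangle\le\|T_\varepsilon Y_\varepsilon f\|\,\|Y_\varepsilon f\|\le\|Xf\|\,\|Y_\varepsilon f\|.$$
A weak limit point $P_0$ of $P_\varepsilon$ as $\varepsilon\to0$ therefore satisfies $\pm T\le P_0$ and $\langle P_0f,f\rangle\le\|Xf\|\|Yf\|$.

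Let $Z_0$ act as $f\mapsto\int_{\inf I}^\mu f$ on $L^2(I;\mathfrak h)$ and as the identity on $\mathcal H'$. It is injective, and $\|Z_0h\|\le r\|h\|$ for $r$-atoms. Put $P=P_0+Z_0^*Z_0$. Then $P^{1/2}$ is injective and $a_0$-regular, where $a_0=\frac12\min(1,\beta+\gamma)>0$. Since $\pm T\le P$, we have $T=P^{1/2}K_0P^{1/2}$ for a self-adjoint contraction $K_0$.

Choose $\theta<1$ such that $a:=\theta(a_0+\frac12)-\frac12>0$, and set
$$G=P^{\theta/2},\qquad K=P^{(1-\theta)/2}K_0P^{(1-\theta)/2}.$$
The inequality $\|Gh\|\le\|P^{1/2}h\|^\theta\|h\|^{1-\theta}$ shows that $G$ is $a$-regular. With $\Pi_n=\chi_{[1/n,\infty)}(P)$, the operators
$$\Pi_nK\Pi_n=(G^{-1}\Pi_n)\,T\,(G^{-1}\Pi_n)$$
are compact and converge to $K$ in norm. ∎

## 4. Proof of Theorem 5

### 4.1. Boundary values of the resolvent

Fix an open interval $\delta\ni\lambda_0$ with $\bar\delta\subset I\setminus\sigma(D)$. Let $R_0(z)=(B-z)^{-1}$.

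We use Privalov's theorem in the following standard form [PY1, Proposition 2.4]. If $Z_1,Z_2$ are regular with positive exponents, then $Z_1R_0(z)Z_2^*$ extends to a norm-Hölder function on the rectangle $\operatorname{Re}z\in\bar\delta$, $0\le\operatorname{Im}z\le1$.

On this rectangle put
$$Q(z)=GR_0(z)G,\qquad \Xi(z)=1+KQ(z).$$
Real arguments denote boundary values from above. Each $\Xi(z)$ is Fredholm of index zero. Define
$$\mathcal K_\lambda=\operatorname{Ker}\Xi(\lambda),\qquad \mathcal N_\delta=\{\lambda\in\delta:\mathcal K_\lambda\ne\{0\}\}.$$
The set $\mathcal N_\delta$ is closed in $\delta$. For $\operatorname{Im}z>0$, the resolvent identities give
$$\Xi(z)^{-1}=1-KGR(z)G,\qquad R(z)=R_0(z)-R_0(z)G\,\Xi(z)^{-1}KGR_0(z). \tag{2}$$

If $Z$ is admissible, then $ZU=ZJ+ZJS$ is regular with a positive exponent. By (2), $ZR(z)Z^*$ is locally Hölder up to $\delta\setminus\mathcal N_\delta$. The same holds for $GR(z)G$. As $G$ has dense range, $A$ is purely a.c. on $\delta\setminus\mathcal N_\delta$. Hence
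$$\mathcal N\cap\delta\subset\mathcal N_\delta. \tag{3}$$

### 4.2. The homogeneous equation

For $f\in\mathcal H$, write $f(\mu)$ for its first component and $f'$ for its component in $\mathcal H'$. By Lemma 4,
$$\|(Gg)(\cdot)\|_{C^a}\lesssim\|g\|. \tag{4}$$
By duality, $G$ extends to a bounded map from $\mathcal B=L^1(I;\mathfrak h)\oplus\mathcal H'$ to $\mathcal H$.

Let $\lambda\in\delta$, $g\in\mathcal K_\lambda$ and $f=Gg$. The number
$$\langle Q(\lambda)g,g\rangle=-\langle Q(\lambda)g,KQ(\lambda)g\rangle$$
is real, while its imaginary part is $\pi|f(\lambda)|^2$. So $f(\lambda)=0$, and
$$u=\Big(\frac{f(\mu)}{\mu-\lambda},\ (D-\lambda)^{-1}f'\Big)\in\mathcal B .$$
We call $f$ and $u$ the vectors *associated with* $g$. By dominated convergence, $R_0(\lambda\pm i\varepsilon)f\to u$ in $\mathcal B$ as $\varepsilon\downarrow0$. Therefore
$$Q(\lambda)g=Q(\lambda)^*g=Gu,\qquad g=-KGu. \tag{5}$$

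**Lemma 8.** *Uniformly in $\lambda\in\delta$ and $g\in\mathcal K_\lambda$, we have $|f(\mu)|\lesssim|\mu-\lambda|^\gamma\|g\|$ on $I$.*

*Proof.* Let $\|g\|=1$. Suppose the bound holds with an exponent $p\in(0,\gamma)$. By (4), this is so for $p=a$.

Fix $0<\rho_0<\operatorname{dist}(\delta,\partial I)$, and put $\rho_n=2^{-n}\rho_0$ and $I_n=(\lambda-\rho_n,\lambda+\rho_n)$. Obtain $u_n\in\mathcal H$ from $u$ by replacing $u(\mu)$ on $I_n$ by its mean over $I_n$. Then $\|u_0\|\lesssim1$ and $u_n\to u$ in $\mathcal B$.

The difference $v_n=u_{n+1}-u_n$ is a $2\rho_n$-atom. It is bounded pointwise by $C\rho_n^{p-1}$, so $\|v_n\|\lesssim\rho_n^{p-1/2}$. By (5),
$$f=-\lim_nTu_n=-Tu_0-\sum_{n\ge0}Tv_n .$$

Put $q=\min\big(\gamma,\ p+\frac{\beta+\gamma}2\big)$, which lies in $[\beta,\gamma]$. Let $h$ be an $r$-atom of norm one. Using both factorizations $T=Y^*X=X^*Y$, we get
$$|\langle Tv_n,h\rangle|\lesssim\rho_n^p\,r^{1/2}\min(\rho_n^\gamma r^\beta,\ \rho_n^\beta r^\gamma)\le r^{q+1/2}\rho_n^{\,p+\beta+\gamma-q}.$$
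The last exponent is at least $(\beta+\gamma)/2>0$, so these bounds are summable in $n$. Also $|\langle Tu_0,h\rangle|\le\|Yu_0\|\|Xh\|\lesssim r^{q+1/2}$.

Lemma 4 and $f(\lambda)=0$ now give the bound with exponent $q$. After finitely many repetitions we reach $\gamma$. ∎

**Proof of (b).** Let $A\psi=\lambda\psi$ with $\lambda\in\delta$, and put $g=-KG\psi$. Then $(B-\lambda)\psi=Gg$. Since $\lambda$ is not an eigenvalue of $B$, the map $\psi\mapsto g$ is injective and $R_0(\lambda+i\varepsilon)Gg\to\psi$. Thus $Q(\lambda)g=G\psi$, so $g$ lies in the finite-dimensional space $\mathcal K_\lambda$.

Conversely, let $\gamma>1/2$ and $0\ne g\in\mathcal K_\lambda$. Lemma 8 gives $u\in\mathcal H$, and $u\neq0$ because $G$ is injective. By (5), $(B-\lambda)u=f=-Tu$. So $\lambda$ is an eigenvalue of $A$. Together with (3), this proves (b). ∎

We need two further estimates. Let $g,\tilde g\in\mathcal K_\lambda$, and let
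$$z=x+i\varepsilon,\qquad x\in\delta,\quad |x-\lambda|\le\varepsilon,\quad 0<\varepsilon\le1. \tag{6}$$
Then $|\mu-z|\gtrsim|\mu-\lambda|+\varepsilon$. By Lemma 8, the first component of $R_0(z)f-u$ is bounded by
$$C\,\frac{\varepsilon\,|\mu-\lambda|^{\gamma-1}}{|\mu-\lambda|+\varepsilon}\,\|g\|.$$
Its second component is $O(\varepsilon)\|g\|$. The same bounds hold with $\bar z$ in place of $z$. Integrating and using (5), we obtain
$$\|(Q(z)-Q(\lambda))g\|+\|(Q(z)-Q(\lambda))^*g\|\lesssim\varepsilon^\gamma\|g\|. \tag{7}$$
Pairing instead with $G\tilde g$, which also satisfies Lemma 8, gives
$$|\langle(Q(z)-Q(\lambda))g,\tilde g\rangle|\lesssim\varepsilon^{2\gamma}\|g\|\|\tilde g\|\qquad\text{if }\gamma<\tfrac12. \tag{8}$$

### 4.3. The case γ ≥ 1/2: proof of (c)

Let $g_i\in\mathcal K_{\lambda_i}$ for $i=1,2$, with $\lambda_1\ne\lambda_2$ and associated vectors $f_i,u_i$. By (5),
$$\langle f_1,u_2\rangle=-\langle KGu_1,Gu_2\rangle=\langle u_1,f_2\rangle.$$
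Subtracting and dividing by $\lambda_2-\lambda_1$ gives
$$\int_I\frac{\langle f_1(\mu),f_2(\mu)\rangle}{(\mu-\lambda_1)(\mu-\lambda_2)}\,d\mu+\langle u_1',u_2'\rangle=0. \tag{9}$$
The integral converges absolutely, even if $u_1,u_2\notin\mathcal H$.

Suppose $\mathcal N_\delta$ has an accumulation point in $\delta$. After translating the spectral variable, we have $0\ne\lambda_k\in\mathcal N_\delta$ with $\lambda_k\to0\in\delta$. Put $\varepsilon_k=|\lambda_k|$. Choose unit vectors $\tilde g_k\in\mathcal K_{\lambda_k}$, and let $g_k$ be their orthogonal projections onto $\mathcal K_0$.

The point $z=i\varepsilon_k$ satisfies (6) for both $\lambda=0$ and $\lambda=\lambda_k$. So (7) gives $\|\Xi(i\varepsilon_k)(\tilde g_k-g_k)\|\lesssim\varepsilon_k^{1/2}$. For $z$ near $0$, the operator $\Xi(z)$ is uniformly bounded below on $\mathcal K_0^\perp$. Hence
$$\|\tilde g_k-g_k\|\lesssim\varepsilon_k^{1/2}.$$
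As $\dim\mathcal K_0<\infty$, we may assume that $g_k\to g\in\mathcal K_0$ with $\|g\|=1$.

Let $(\tilde f_k,\tilde u_k)$, $(f_k,u_k)$ and $(f,u)$ be associated with $\tilde g_k$, $g_k$ and $g$. Put
$$w_k(\mu)=|f_k(\mu)|\,|\mu|^{-1/2},\qquad w(\mu)=|f(\mu)|\,|\mu|^{-1/2},$$
extended by zero outside $I$. By Lemma 8, these functions are uniformly bounded. Applying that lemma to $g_k-g\in\mathcal K_0$ shows that $w_k\to w$ uniformly. By (4) and Lemma 8,
$$|\tilde f_k(\mu)-f_k(\mu)|\lesssim\varepsilon_k^{1/2},\qquad |\tilde f_k(\mu)|\lesssim|\mu-\lambda_k|^{1/2}. \tag{10}$$

Apply (9) to $\tilde g_k$ and $g_k$. On $|\mu|>2\varepsilon_k$ we have $\frac12\mu^2\le\mu(\mu-\lambda_k)\le\frac32\mu^2$. There we replace $\tilde f_k$ by $f_k$ and estimate the error by the first bound in (10). On $|\mu|\le2\varepsilon_k$ we use the second bound. Substituting $\mu=\lambda_kt$ in both error terms gives
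$$\frac23\int_{|\mu|>2\varepsilon_k}w_k(\mu)^2\frac{d\mu}{|\mu|}+\operatorname{Re}\langle\tilde u_k',u_k'\rangle\le C\eta_k, \tag{11}$$
where
$$\eta_k=\int_{\mathbb R}w_k(\lambda_kt)\,\phi(t)\,dt,\qquad
\phi(t)=\begin{cases}|t|^{-3/2},&|t|>2,\\ |t(t-1)|^{-1/2},&|t|\le2.\end{cases}$$

Since $\phi\in L^1$, the numbers $\eta_k$ are bounded. Also $\langle\tilde u_k',u_k'\rangle\to\|u'\|^2$. Fatou's lemma in (11) yields
$$\frac23\int w(\mu)^2\frac{d\mu}{|\mu|}+\|u'\|^2\le C\liminf_k\eta_k<\infty. \tag{12}$$

The finiteness of this integral now improves the bound on $\eta_k$. For every fixed $\ell>0$,
$$\int_{|t|<\ell}w(\lambda_kt)^2\,dt\le\ell\int_{|\mu|<\ell\varepsilon_k}w(\mu)^2\frac{d\mu}{|\mu|}\to0 .$$
Thus the uniformly bounded functions $w_k(\lambda_k\,\cdot)$ tend to zero locally in measure, and $\eta_k\to0$. By (12), $w=0$ and $u'=0$, which means $Gg=0$. This contradicts the injectivity of $G$. In view of (3), (c) follows. ∎

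### 4.4. The case γ < 1/2: proof of (d)

**A lower bound.** Fix $\lambda\in\mathcal N_\delta$. We claim that there is $c_\lambda>0$ such that, for $z$ as in (6) with $\varepsilon$ small,
$$\|\Xi(z)^{-1}\|\ge c_\lambda\,\varepsilon^{-2\gamma}. \tag{13}$$

Let $\mathcal K_*=\operatorname{Ker}\Xi(\lambda)^*$, with orthogonal projection $P_*$. If $\tilde g\in\mathcal K_\lambda$ and $e=Q(\lambda)\tilde g$, then $Ke=-\tilde g$, and $e\in\mathcal K_*$ by (5). The map $\tilde g\mapsto e$ is injective and the two kernels have the same dimension. So every $e\in\mathcal K_*$ arises in this way.

Take a unit vector $g\in\mathcal K_\lambda$. By (7), $\|\Xi(z)g\|\lesssim\varepsilon^\gamma$. For $z$ near $\lambda$, the map $(1-P_*)\Xi(z):\mathcal K_\lambda^\perp\to\mathcal K_*^\perp$ has a uniformly bounded inverse. So there is $g_1\perp\mathcal K_\lambda$ with
$$\|g_1\|\lesssim\varepsilon^\gamma,\qquad \Xi(z)(g-g_1)\in\mathcal K_*.$$
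For $e\in\mathcal K_*$ and $\tilde g=-Ke\in\mathcal K_\lambda$,
$$\langle\Xi(z)(g-g_1),e\rangle=-\langle(Q(z)-Q(\lambda))g,\tilde g\rangle+\langle g_1,(Q(z)-Q(\lambda))^*\tilde g\rangle .$$
By (7) and (8), the right side is $O(\varepsilon^{2\gamma})\|e\|$. Hence $\|\Xi(z)(g-g_1)\|\lesssim\varepsilon^{2\gamma}$. Since $\|g-g_1\|\ge1$, this proves (13).

**A weak-type bound.** Suppressing $z$, we have
$$\Xi^{-1}=1-KQ+KQ\,\Xi^{-1}KQ.$$
On the closed rectangle of §4.1, the operators $KQ(z)$ form a norm-compact family of compact operators. So a single finite rank projection $\Pi$ makes both $(1-\Pi)KQ$ and $KQ(1-\Pi)$ uniformly as small as we wish. For a suitable $\Pi$ we therefore have, for $\operatorname{Im}z>0$ in the rectangle,
$$\|\Xi(z)^{-1}\|\le C+C\|\Pi\,\Xi(z)^{-1}\Pi\|+\tfrac12\|\Xi(z)^{-1}\|.$$

By (2), each matrix entry of $\Pi\,\Xi(z)^{-1}\Pi$ is a constant plus the Cauchy transform of a finite complex measure $\nu$. Kolmogorov's weak $(1,1)$ inequality for the Hilbert transform, applied to the Poisson integral of $\nu$, gives
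$$\Big|\Big\{x:\Big|\int\frac{d\nu(t)}{t-x-i\varepsilon}\Big|\ge y\Big\}\Big|\le\frac{C\|\nu\|}y$$
uniformly in $\varepsilon>0$. Since $\delta$ is bounded, it follows that
$$|\{x\in\delta:\|\Xi(x+i\varepsilon)^{-1}\|\ge y\}|\le C/y,\qquad y>0,\quad 0<\varepsilon\le1. \tag{14}$$

**Covering.** For $m\in\mathbb N$, let $\mathcal N^m$ consist of those $\lambda\in\mathcal N_\delta$ such that $\operatorname{dist}(\lambda,\partial\delta)>1/m$ and (13) holds with $c_\lambda=1/m$ for all $\varepsilon\le1/m$. These sets exhaust $\mathcal N_\delta$.

By (14), the $\varepsilon$-neighbourhood of $\mathcal N^m$ has measure at most $Cm\varepsilon^{2\gamma}$ for $\varepsilon\le1/m$. A maximal $\varepsilon$-separated subset of $\mathcal N^m$ therefore has $O(\varepsilon^{2\gamma-1})$ points. Countably many intervals $\delta$ cover $\Delta$, so (3) gives (d). ∎

### 4.5. Wave operators

By §§4.3–4.4, $\mathcal N_\delta$ has measure zero in all cases. On each compact interval $\delta'\subset\delta\setminus\mathcal N_\delta$, both $A$ and $B$ are purely a.c., and $GR(z)G$ and $GR_0(z)G$ are bounded up to the real axis. Thus $A-B=G\cdot KG$ is a product of factors that are Kato smooth on $\delta'$ for both operators.

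In this situation the Kato–Lavine theorem [PY1, Proposition 2.2; Ya, §4.5] states that the local wave operators exist in both directions. They are mutually inverse unitary maps between the spectral subspaces of $B$ and $A$ for $\delta'$.

It follows that $\operatorname*{s-lim}_{t\to\pm\infty}e^{itA}Ue^{-itM}$ exists on $L^2(\delta;\mathfrak h)$ and maps it isometrically onto $\operatorname{Ran}E^{\rm ac}(\delta)$. Since $U-J$ is compact and $e^{-itM}\to0$ weakly, we may replace $U$ by $J$.

Finally, partition $\Delta$ into countably many intervals, each contained in some $\delta$. By the intertwining property, $W_\pm$ maps $L^2$ of each piece isometrically onto the corresponding a.c. spectral subspace of $A$. These subspaces are mutually orthogonal and span $\operatorname{Ran}E^{\rm ac}(\Delta)$. Theorem 5, and hence Theorem 1, is proved. ∎

## 5. Proof of Theorem 2

In all three examples $N=1$ and $\Delta=(1,2)$.

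**(a)** This is the usual Coulomb phase obstruction. Let $\mathcal H=L^2(\Delta)\subset L^2(\mathbb R)$ and $A_1=M$. Write $\mathsf p=-i\,d/d\mu$ and $\langle\xi\rangle=(1+\xi^2)^{1/2}$. Put
$$A_\infty=-\chi_\Delta\langle\mathsf p\rangle^{-1}\chi_\Delta,$$
which is compact.

An $r$-atom $h$ of norm one satisfies $|\hat h(\xi)|\lesssim r^{3/2}|\xi|$. Splitting the Fourier integral at $|\xi|=1/r$ gives $\|\langle\mathsf p\rangle^{-s}h\|\lesssim r^s$ for $0\le s\le1$. Hence $H(-\gamma,\gamma)$ holds with $X=\langle\mathsf p\rangle^{-1/2-\gamma}$ and $Y=-\langle\mathsf p\rangle^{-1/2+\gamma}$, restricted to $\mathcal H$.

Let $0\ne f\in C_c^\infty(\Delta)$. Since $|\langle\xi-t\rangle^{-1}-\langle t\rangle^{-1}|\lesssim\langle\xi\rangle^2\langle t\rangle^{-2}$,
$$\|(A_\infty+\langle t\rangle^{-1})e^{-itM}f\|=O(\langle t\rangle^{-2}).$$
Put $\vartheta(t)=\int_0^t\langle s\rangle^{-1}ds$. Then $e^{i\vartheta(t)}e^{itA}e^{-itM}f$ has an integrable derivative, so it has nonzero limits as $t\to\pm\infty$. Since $e^{i\vartheta(t)}$ has no limit, the wave operators do not exist.

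**(b)** Let $\mathcal C\subset[1,2]$ be the symmetric self-similar Cantor set of dimension $d$ containing $1$ and $2$. Let $\nu$ be its natural probability measure. On each gap $(p,q)$ put
$$\varrho(x)=\frac{(x-p)(q-x)}{q-p},$$
which is comparable to $\operatorname{dist}(x,\mathcal C)$. Since $(1-d)/2>\gamma$, we can choose $0<s<1-d$ with $3s/2+d-1\ge\gamma$. Then also $s/2>\gamma$.

Put $w=\varrho^{-s}\ge1$ and $d\tau=d\nu+w\,dx$ on $[1,2]$. Every interval of length $t\le1$ has $\tau$-measure $O(t^d)$. For $\nu$ this is standard. For $w\,dx$, the interval meets at most two gaps longer than $t$, and $O((t/\ell)^d)$ gaps of each generation length $\ell\le t$. Its mass is therefore at most
$$Ct^{1-s}+Ct^d\sum_{\ell\le t}\ell^{1-s-d}\lesssim t^{1-s}\le t^d.$$

Let $m(z)=\int(y-z)^{-1}d\tau(y)$. On the gaps its boundary values are smooth, and $\operatorname{Im}m=\pi w$. Moreover,
$$|m'(x)|\lesssim\varrho(x)^{d-2}.$$
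To see this, split $\tau$ by a smooth cutoff supported within $\varrho(x)/2$ of $x$. The far part contributes $O(\varrho^{d-2})$ by the mass bound. The near part contributes $O(\varrho^{-s-1})=O(\varrho^{d-2})$, because $|w^{(j)}|\lesssim\varrho^{-s-j}$ for $j\le2$.

Define $\varphi=w^{1/2}/(1+m)$ on the gaps and $\varphi=0$ on $\mathcal C$. As $|1+m|\ge\pi w$,
$$|\varphi|\lesssim\varrho^{s/2}\lesssim\varrho^\gamma,\qquad |\varphi'|\lesssim\varrho^{s/2-1}+\varrho^{3s/2+d-2}\lesssim\varrho^{\gamma-1}.$$
Therefore $\varphi\in C^\gamma[1,2]$.

Let $A$ be multiplication by $x$ in $L^2(\tau)$, and let $e$ be the constant function $1$. Put $A_\infty=-\langle\cdot,e\rangle e$ and $A_1=A-A_\infty$. The vector $e$ is cyclic for $A_1$, and its spectral measure has Cauchy transform $1-(1+m)^{-1}$. This function is locally bounded up to $\Delta$, because $w\ge1$ makes $\operatorname{Im}m$ locally bounded below.

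So this spectral measure is a.c. on $\Delta$, with density $|\varphi|^2>0$ almost everywhere. We can therefore choose $F_1$ with $F_1e=\varphi$. Then $H(\gamma,\gamma)$ holds with $X=-Y=\langle\cdot,e\rangle$. The singular continuous spectrum of $A$ is $\mathcal C$.

**(c)** In $L^2(\Delta)$ take $A_1=M$, $\varphi(\mu)=|\mu-\frac54|^{1/2}$ and $A_\infty=-2\langle\cdot,\varphi\rangle\varphi$. The function $m(z)=\langle(M-z)^{-1}\varphi,\varphi\rangle$ has $m(\frac54+i0)=\frac12$. Hence $\langle R(z)\varphi,\varphi\rangle=m/(1-2m)$ is unbounded near $\frac54$, so $\frac54\in\mathcal N$. An eigenvector at $\frac54$ would be a multiple of $\varphi(\mu)/(\mu-\frac54)$, which is not in $L^2$. ∎

## 6. Proof of Theorem 3

We apply Theorem 5 with $\beta=-1/2$. Replace $\omega$ by $z^2\omega$ and $h_n$ by $h_{n-2}$, so that the matrix is indexed by $n,m\ge1$. This changes neither the hypotheses nor the bands.

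Since $\Theta$ is closed and countable, it suffices to consider a bounded open interval $\Delta$ with $\bar\Delta\cap\Theta=\varnothing$. Choose $\eta>0$ with $2\eta<\operatorname{dist}(0,\Delta)$, and put $\Sigma=\{a:|c(a)|\ge\eta\}$. This set is finite and invariant under conjugation. Bands coming from other jumps do not meet $\Delta$.

A symbol whose jumps all have modulus less than $2\eta$ lies within $2\eta$ of a continuous function in $L^\infty$, by a partition of unity. Its Hankel operator thus has essential norm at most $2\eta$. If $\Sigma$ is empty, it follows that $\Gamma$ has no essential spectrum in $\Delta$. We therefore assume $\Sigma\ne\varnothing$.

### Step 1. A model for the large jumps

For $k>0$ and $a\in\Sigma$ put
$$\sigma(k)=\frac1{\cosh\pi k},\qquad e_a(n,k)=\sqrt{2/\pi}\;\bar a^{\,n}n^{-1/2}\cos(k\log n).$$
For $g\in L^2(\mathbb R_+;\mathbb C^\Sigma)$ define
$$(\Phi g)(n)=\sum_{a\in\Sigma}\int_0^\infty e_a(n,k)\,\sigma(k)^{1/2}g_a(k)\,dk .$$

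The function $t^{-1}\cos(k\log t)\cos(k'\log t)$ and its $k$-derivative vanish at infinity and have total variation $O(1+k+k')$ on $t\ge1$. Comparing sum and integral when $a=b$, and summing by parts when $a\ne b$, we obtain
$$\sum_{n\le\ell}e_a(n,k)\overline{e_b(n,k')}=\frac{2\delta_{ab}}\pi\int_0^{\log(\ell+1)}\cos kx\,\cos k'x\,dx+\Lambda^\ell_{ba}(k',k).$$
Here $\Lambda^\ell$ converges pointwise to a kernel $\Lambda$, and $|\Lambda^\ell|+|\partial_k\Lambda^\ell|\lesssim1+k+k'$ uniformly in $\ell$. By Plancherel's theorem for the cosine transform, $\Phi$ is bounded into $\ell^2$, and
$$\Phi^*\Phi=\sigma+\sigma^{1/2}\Lambda\sigma^{1/2}. \tag{15}$$
The last term is Hilbert–Schmidt.

Define a Hermitian matrix $\mathsf C$ on $\mathbb C^\Sigma$ by $(\mathsf Cx)_a=c(a)x_{\bar a}$. From $\int_0^\infty\sigma(k)\cos kx\,dk=(2\cosh(x/2))^{-1}$ we find
$$(\Phi\mathsf C\Phi^*)_{nm}=\frac1\pi\sum_{a\in\Sigma}c(a)\,\bar a^{\,n+m}\Big(\frac1{n+m}+\frac1{nm+1}\Big). \tag{16}$$

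### Step 2. The remainder

Put $\mathsf S=\Gamma-\Phi\mathsf C\Phi^*$, which is self-adjoint. Choose $\alpha\in(1,3/2)$ with $\alpha\le\alpha_0$ and $\alpha\le\alpha(a)$ for all $a\in\Sigma$. Set
$$w(n)=\frac1{\log(en)},\qquad d(z)=\operatorname{dist}(z,\Sigma),\qquad q(z)=\frac1{\log(2e/d(z))}.$$

The sawtooth function $s_a(ae^{it})=(\pi-t)/2\pi$, $0<t<2\pi$, has a unit jump at $a$. Its Fourier coefficients are $\bar a^{\,n}/(2\pi in)$ for $n\neq0$. Write
$$\omega=\sum_{a\in\Sigma}2i\,c(a)s_a+p+\omega_1,$$
where the polynomial $p$ is chosen so that $\omega_1$ tends to zero at each point of $\Sigma$. Then $|\omega_1|\lesssim q^\alpha$ almost everywhere, and all jumps of $\omega_1$ have modulus less than $2\eta$.

By (16), $\mathsf S=(\widehat\omega_1(n+m))+\mathsf S_1$, where
$$|(\mathsf S_1)_{nm}|\lesssim\frac{w(m)^\alpha}{n+m}+\frac1{nm}.$$
By Hilbert's inequality, $\mathsf S_1w^{-\alpha}$ is bounded. In particular $\mathsf S_1$ is compact.

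For $\psi\in\ell^2$ put $\check\psi(z)=\sum_m\psi(m)z^{-m}$. The sum $\sum_m\widehat\omega_1(n+m)\psi(m)$ is the $n$th Fourier coefficient of $\omega_1\check\psi$. Hence
$$\|\mathsf S\|_{\rm ess}\le2\eta,\qquad \|\mathsf S\psi\|\lesssim\|w^\alpha\psi\|_{\ell^2}+\|q^\alpha\check\psi\|_{L^2(\mathbb T)}. \tag{17}$$

Let $\check e_a(z,k)=\sum_ne_a(n,k)z^{-n}$ for $z\in\mathbb T\setminus\Sigma$. For $j=0,1$,
$$|\partial_k^je_a(n,k)|\lesssim n^{-1/2}w(n)^{-j},\qquad |\partial_k^j\check e_a(z,k)|\lesssim(1+k)\,d(z)^{-1/2}q(z)^{-j}. \tag{18}$$
For the second bound, estimate the terms with $n\le1/d(z)$ absolutely. Sum the others by parts, using that the partial sums of $(\overline{az})^n$ are $O(1/d(z))$. This also bounds all partial sums of the series, so it may be integrated termwise in $k$.

Both $\sum_n n^{-1}w(n)^{2\alpha}$ and $\int_{\mathbb T}d^{-1}q^{2\alpha}$ are finite. So (17) and (18) with $j=0$ show that $\mathsf S\Phi$ is Hilbert–Schmidt.

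### Step 3. The identification and conditions (J1), (J2)

The eigenvalues $\tau$ of $\mathsf C$ are $c(a)$ for real $a\in\Sigma$, and $\pm|c(a)|$ for each conjugate pair in $\Sigma$. Count them with multiplicity and choose orthonormal eigenvectors $x_\tau$.

Keep those $\tau$ for which $\bar\Delta\subset\tau\cdot(0,1)$. For the others, $\tau\cdot[0,1]$ does not meet $\bar\Delta$. Let $\mathfrak h$ have one coordinate for each retained $\tau$, so that $\dim\mathfrak h$ is the number of bands containing $\Delta$. For $f\in L^2(\Delta;\mathfrak h)$, extended by zero, put
$$(\Omega f)(k)=\sum_\tau|\tau\sigma'(k)|^{1/2}f_\tau(\tau\sigma(k))\,x_\tau .$$
Then $\Omega$ is an isometry onto the spectral subspace of $\sigma\mathsf C$ for $\Delta$, and $\sigma\mathsf C\Omega=\Omega M$. Each change of variable $\lambda=\tau\sigma(k)$ has a smooth inverse on $\bar\Delta$, with values in a compact subset of $(0,\infty)$.

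Set $J=\Phi\sigma^{-1/2}\Omega$ and $\Lambda_1=\sigma^{1/2}\Lambda\Omega$. By (15),
$$J^*J-1=(\sigma^{-1/2}\Omega)^*\Lambda_1,\qquad \Gamma J-JM=\Phi\mathsf C\Lambda_1+\mathsf SJ. \tag{19}$$
The operator $\Lambda_1$ has the form $f\mapsto\int_\Delta l(\lambda)f(\lambda)\,d\lambda$ with $l$ Lipschitz in operator norm. Since $\dim\mathfrak h<\infty$, it is compact. It is also $\gamma$-regular for every $\gamma<1$. The operator $\mathsf SJ$ is compact by Step 2.

Let $h$ be an $r$-atom of norm one, with $r\le1$. By (18) and $\int h=0$,
$$|(Jh)(n)|\lesssim r^{3/2}n^{-1/2}w(n)^{-1},\qquad |(Jh)^\vee(z)|\lesssim r^{3/2}d(z)^{-1/2}q(z)^{-1}.$$
Use these bounds in (17) where $w>r$ and where $q>r$, respectively. Elsewhere use $\|Jh\|\le\|J\|$. Since $\alpha<3/2$,
$$\|\mathsf SJh\|^2\lesssim r^3\sum_{w(n)>r}\frac{w(n)^{2\alpha-2}}n+r^3\int_{q>r}\frac{q(z)^{2\alpha-2}}{d(z)}\,|dz|+r^{2\alpha}\lesssim r^{2\alpha}.$$
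Thus both operators in (19) are compact and $\gamma$-regular, with $\gamma=\alpha-\frac12>\frac12$. Every $\gamma$-regular operator in $L^2(\Delta;\mathfrak h)$ has type $(-\frac12,\gamma)$, so (J1) and (J2) hold.

### Step 4. Condition (J3)

Suppose that unit vectors $\psi_n\rightharpoonup0$ satisfy $(\Gamma-\lambda)\psi_n\to0$ and $J^*\psi_n\to0$ for some $\lambda\in\Delta$. Put $g_n=\Phi^*\psi_n$.

Apply $\Phi^*$ to $(\Gamma-\lambda)\psi_n$. By (15) and the compactness of $\Phi^*\mathsf S$, we get $(\sigma\mathsf C-\lambda)g_n\to0$. Hence $(1-\Omega\Omega^*)g_n\to0$. Also $\Omega^*g_n\to0$, because its components are those of $J^*\psi_n$ multiplied by the bounded functions $(\mu/\tau)^{1/2}$.

So $g_n\to0$, and therefore $(\mathsf S-\lambda)\psi_n\to0$. This contradicts $\|\mathsf S\|_{\rm ess}\le2\eta<|\lambda|$.

Theorem 5 now shows that the singular spectrum of $\Gamma$ in $\Delta$ is a discrete set of eigenvalues of finite multiplicity. It also shows that the a.c. spectrum there has multiplicity $\dim\mathfrak h$. Theorem 3 follows. ∎
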